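# A short proof of the Zhang–Zhao theorem on SDEs with distributional drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhao proved well-posedness, Gaussian heat kernel bounds and regularity of the invariant measure for $dX=\sigma(X)\,dB+b(X)\,dt$, where $b$ is a dissipative field plus a distribution in $H^{-\alpha,p}$, $\alpha\le\frac12$. We give a short proof for the full range of parameters. After conjugation by $1+(-\Delta)^{\alpha/2}$, the operator with distributional drift is a perturbation, with relative bound zero, of a classical elliptic operator on $L^p$. The theorem then follows from one resolvent estimate and a chain rule. No coefficients are frozen in fractional spaces, and no distribution is composed with a diffeomorphism.

## 1. The theorem

Let $H^{s,r}=(1-\Delta)^{-s/2}L^r(\mathbb R^d)$, with norm $\|\cdot\|_{s,r}$, and let $r'=r/(r-1)$. Fix a smooth $\chi\ge0$ equal to $1$ on $\{|x|\le1\}$ and to $0$ on $\{|x|\ge2\}$, and put $\chi_R=\chi(\cdot/R)$. The space $H^{s,r}_{\rm loc}$ has the seminorms $\|\chi_Rf\|_{s,r}$. Repeated indices are summed.

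Throughout,
$$
0<\alpha\le\tfrac12,\qquad \tfrac d{1-\alpha}<p<\infty,\qquad \alpha\le\beta\le1,\qquad \tfrac d\beta<q<\infty,\qquad \delta:=1-\alpha-\tfrac dp>0 .
$$
The hypotheses are those of [ZZ].

**(Hσ)** The matrix function $\sigma$ is continuous, $(-\Delta)^{\beta/2}\sigma\in L^q$, and $c_0^{-1}|\xi|^2\le|\sigma(x)\xi|^2\le c_0|\xi|^2$ for all $x,\xi$.

**(Hb)** $b=b_1+b_2$, where $b_2\in H^{-\alpha,p}$, $b_1$ is Borel, and for some $\vartheta\ge0$ and $\kappa_0,\kappa_1,\kappa_2>0$,
$$
\frac{x\cdot b_1(x)}{\sqrt{1+|x|^2}}\le-\kappa_0|x|^\vartheta+\kappa_1,\qquad |b_1(x)|\le\kappa_2(1+|x|^\vartheta).
$$

Put $a=\sigma\sigma^*/2$ and
$$
L^a=a^{ij}\partial_{ij},\qquad L_0=L^a+b_2\cdot\nabla,\qquad L=L_0+b_1\cdot\nabla .
$$

Let $X$ be the coordinate process on $C(\mathbb R_+;\mathbb R^d)$ and $\tau_R=\inf\{t>0:|X_t|>R\}$. A law $\mathbb P$ satisfies the *local Krylov estimate* if for all $T>0$ and $R\ge1$ there are $C,\varepsilon>0$ such that
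$$
\mathbb E\Big|\int_{t_0\wedge\tau}^{t_1\wedge\tau}f(X_s)\,ds\Big|^2\le C(t_1-t_0)^{1+\varepsilon}\|\chi_Rf\|_{-\alpha,p}^2 \tag{K}
$$
for all $f\in C^\infty$, $0\le t_0<t_1\le T$ and stopping times $\tau\le\tau_R$. In that case $A^f_t=\int_0^tf(X_s)\,ds$ extends by continuity to $f\in H^{-\alpha,p}_{\rm loc}$ (Lemma 4).

As in [ZZ, Definition 3.4], $\mathbb P$ is a *martingale solution starting at $x$* if it satisfies (K) and, for every $h\in C^\infty$,
$$
M^h_t:=h(X_t)-h(x)-A^{Lh}_t
$$
is a continuous local martingale with $M_0^h=0$.

**Theorem** ([ZZ, Theorem 5.1]). *Assume (Hσ) and (Hb). For every $x$ there is a unique martingale solution $\mathbb P_x$ starting at $x$. Write $P_t\varphi(x)=\mathbb E_x\varphi(X_t)$.*

**(i)** *For every $x$, $T>0$ and $m\in\mathbb N$ there is $C$ such that, for $0\le t_0<t_1\le T$ and $f\in H^{-\alpha,p}$,*
$$
\mathbb E_x|X_{t_1}-X_{t_0}|^{2m}\le C(t_1-t_0)^m,\qquad
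\mathbb E_x|A^f_{t_1}-A^f_{t_0}|^{2m}\le C(t_1-t_0)^{(2-\alpha-d/p)m}\|f\|_{-\alpha,p}^{2m}.
$$

**(ii)** *Let $\vartheta=0$. For $\varphi\in H^{2-\alpha,p}$, the function $U(t)=P_t\varphi$ is the unique solution in $L^p_{\rm loc}(\mathbb R_+;H^{2-\alpha,p})$ of*
$$
U(t)=\varphi+\int_0^tLU(s)\,ds\quad\text{in }H^{-\alpha,p}.
$$
*Moreover, $P_t$ has a density $p_t(x,y)$. There is $c\ge1$, and for each $T$ a constant $C_T\le Ce^{CT}$, such that for $0<t\le T$ and all $x,y$,*
$$
C_T^{-1}t^{-d/2}e^{-c|x-y|^2/t}\le p_t(x,y)\le C_Tt^{-d/2}e^{-|x-y|^2/(ct)}, \tag{1}
$$
$$
|\nabla_xp_t(x,y)|\le C_Tt^{-(d+1)/2}e^{-|x-y|^2/(ct)}. \tag{2}
$$

**(iii)** *Let $\vartheta>0$. Then $(P_t)$ has a unique invariant probability measure. It has a density $\varrho$, and $\varrho\in H^{\gamma,r}$ whenever $0<\gamma\le\beta\wedge(1-\alpha)$ and $1<r<d/(d+\gamma-1)$.*

**A necessary correction.** In [ZZ], (1) and (2) are printed with fixed constants "for all $t>0$". Read literally, this is false. The hypotheses with $\vartheta=0$ allow $\sigma=I$, $b_2=0$ and $b_1$ equal to a constant unit vector $e$. Then
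$$
p_t(x,y)=(2\pi t)^{-d/2}\exp\big(-|y-x-te|^2/(2t)\big).
$$
As $t\to\infty$, the three bounds fail at $y-x=0$, $te$ and $(t+\sqrt t)e$ respectively. The constant must therefore depend on $T$, and its exponential growth cannot be avoided. This is the only change to the statement.

## 2. Previous work and what is new

Bass and Chen [BC] treated distributional drifts in dimension one. Flandoli, Issoglio and Russo [FIR] used Zvonkin's change of variables [Zv] in higher dimensions, for additive noise and $\alpha<\frac12$. The theorem above is due to Zhang and Zhao [ZZ]; see also their survey [ZZ2].

Later work overlaps with parts of it.

- Perkowski and van Zuijlen [PvZ] (additive noise) and Menozzi and Pagliarani [MP] (multiplicative noise) prove heat kernel bounds for drifts of Hölder–Besov regularity above $-\frac12$. Here $b_2$ is only known to have Hölder–Besov regularity $-\alpha-d/p$, which can be arbitrarily close to $-1$.
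- Hao and Zhang [HZ] and Chen, Hao and Zhang [CHZ] treat additive noise and reach rougher, divergence-free drifts.
- Xia, Xie and Zhang [XXZ] prove short-time gradient bounds for the semigroup.

I know of no later argument that gives the whole theorem more simply, so the comparison is with [ZZ]. **What is new is the proof.**

| Task | In [ZZ] | Here |
|---|---|---|
| Solve the PDE in $H^{-\alpha,p}$ | Localization of fractional norms, an endpoint freezing estimate, parabolic maximal regularity and the continuity method (Section 4) | One conjugation (Proposition 2) |
| Change variables | Inversion of Sobolev diffeomorphisms, composition of distributions and transport of (K) (2.4–2.6, 3.7) | A chain rule for $W^{2,p}$ functions (Lemma 3) |
| Moment and Krylov bounds | Stochastic Gronwall inequality, a second fractional PDE for the transformed coefficients, Schauder theory and a Taylor expansion (5.6–5.8) | Two applications of Itô's formula |
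| Invariant measure | Strong Feller property, irreducibility via killed processes, the ergodic theorem and pull-back of a Sobolev density | Girsanov's theorem, weak compactness and the stationary equation |

The proof also shows that $L_0$ generates an analytic semigroup on $H^{-\alpha,p}$, and that $U$ in (ii) is continuous in time with values in $H^{2-\alpha,p}$.

Several ideas are borrowed. The map $\Phi$, the product identity in Lemma 1, the construction of $A^f$ and the use of duality to estimate $\varrho$ are as in [ZZ]. That $\Phi$ preserves dissipativity goes back to [XZ]. Conjugation by a fractional power is the standard lifting device, and singular function-valued drifts are treated by operator perturbation in, for example, [KS]. Matching the resolvent parameter to the length of a time interval is a familiar way to obtain Krylov estimates. No result of [ZZ] is used.

## 3. Classical tools

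None of the following results involves distributional coefficients or solvability in negative Sobolev spaces. The proof in [ZZ] also uses the kinds of results in (F1), (F4) and (F5). Here $1<r<\infty$.

**(F1) Bessel potential spaces** [St, Chapter V; BL, Chapter 6]. We use density of $C_c^\infty$, the duality $(H^{\theta,r})^*=H^{-\theta,r'}$, the Sobolev embeddings, Mikhlin's multiplier theorem and the following facts.

- If $\theta_0<\theta<\theta_1$, then $\|h\|_{\theta,r}\le\eta\|h\|_{\theta_1,r}+C_\eta\|h\|_{\theta_0,r}$ for every $\eta>0$.
- If $|\theta|\le1$, then $\|gh\|_{\theta,r}\lesssim\|g\|_{C_b^1}\|h\|_{\theta,r}$.
- If $0<s<1$ and $D_yh=h(\cdot+y)-h$, then $\|D_yh\|_r\lesssim(1\wedge|y|)^s\|h\|_{s,r}$.
- If $0<s<1$, the operator
$$
J_sh:=h+(-\Delta)^{s/2}h=h-c_{d,s}\int D_yh\,\frac{dy}{|y|^{d+s}} \tag{3}
$$
is an isomorphism $H^{\theta,r}\to H^{\theta-s,r}$ for every $\theta$.
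- For $j=0,1$ and $\theta_j=(j+\alpha+d/p)/2\in(0,1)$,
$$
\|\nabla^jh\|_\infty\lesssim\|h\|_{-\alpha,p}^{1-\theta_j}\|h\|_{2-\alpha,p}^{\theta_j}. \tag{4}
$$
This is the embedding $(H^{-\alpha,p},H^{2-\alpha,p})_{\theta_j,1}=B^{j+d/p}_{p,1}\subset C_b^j$.

"Generator" will mean the generator of a strongly continuous analytic semigroup. If $G$ is a generator, then $\lambda-G$ is invertible for large $\lambda$, and $\|(\lambda-G)^{-1}\|\le C/\lambda$.

**(F2) Elliptic operators on $L^r$** [Lu, §3.1.1]. A uniformly elliptic operator $c^{ij}\partial_{ij}+c^i\partial_i$ with real, bounded, uniformly continuous coefficients is a generator on $L^r(\mathbb R^d)$ with domain $W^{2,r}=H^{2,r}$.

**(F3) Perturbation** [EN, Theorem III.2.10]. Let $G$ be a generator, and let $K$ be defined on its domain. If $\|Kh\|\le\eta\|Gh\|+C_\eta\|h\|$ for every $\eta>0$, then $G+K$ is a generator with the same domain.

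**(F4) Classical diffusions** [SV, Theorem 7.2.1 and Chapter 10]. Let $\tilde\sigma$ be bounded, uniformly nondegenerate and Hölder continuous. Let $\tilde b$ be Borel and locally bounded, with $y\cdot\tilde b(y)\le C(1+|y|^2)$. Then the martingale problem on $C_c^\infty$ for
$$
dY=\tilde\sigma(Y)\,dB+\tilde b(Y)\,dt \tag{5}
$$
is well posed, and its solutions form a Markov family. Itô's formula holds for $v(Y)$ when $v\in W^{2,r}$ and $r>d$ [Kr, §2.10].

**(F5) Classical Gaussian bounds** [MPZ, Theorem 1.2]. If $\tilde b$ is also bounded, then (5) has a transition density, continuous in the space variables, that satisfies (1) and (2) for $0<t\le1$.

## 4. The generator

Products of functions and distributions are defined by $\langle gf,v\rangle=\langle f,gv\rangle$. They agree with pointwise products when $f\in L^r$, and they satisfy $g_1(g_2f)=(g_1g_2)f$.

**Lemma 1.** *Let $0<\theta\le1$ and $d/\theta<k<\infty$. Then multiplication is continuous on $H^{\theta,k}$. If also $0<s<1$, $s\le\theta$ and $d/(1-s)<r<\infty$, then*
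$$
\|gf\|_{-s,r}\lesssim\|g\|_{\theta,k}\|f\|_{-s,r}. \tag{6}
$$

*Proof.* We show that
$$
\|gv\|_{s,\ell}\lesssim\|g\|_{s,Q}\|v\|_{s,\ell}\qquad(0<s<1,\ \ d/s<Q<\infty,\ \ 1<\ell\le Q). \tag{7}
$$
By density, take $g,v\in C_c^\infty$. By (3),
$$
J_s(gv)=gJ_sv+v(-\Delta)^{s/2}g-c_{d,s}\int D_yg\,D_yv\,\frac{dy}{|y|^{d+s}} .
$$
Define $n\in(\ell,\infty]$ by $1/n=1/\ell-1/Q$, and fix $0<\varepsilon<s-d/Q$. Sobolev embedding gives
$$
\|g\|_\infty\lesssim\|g\|_{s,Q},\qquad \|v\|_n\lesssim\|v\|_{s,\ell},\qquad \|D_yv\|_n\lesssim(1\wedge|y|)^\varepsilon\|v\|_{s,\ell}.
$$
Hölder's inequality now gives (7), since $(1\wedge|y|)^{s+\varepsilon}|y|^{-d-s}$ is integrable.

For $\theta<1$, the first assertion is (7) with $s=\theta$ and $\ell=Q=k$. For $\theta=1$ it is the Leibniz rule. For (6), take $Q=k\theta/s$, so that $H^{\theta,k}\subset H^{s,Q}$. Since $r'<d/s<Q$, we may apply (7) with $\ell=r'$ and dualize. ∎

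Let $\psi$ be a Schwartz function with $\hat\psi=1$ near $0$. Then $\psi*\sigma\in C_b^\infty$, and $\sigma-\psi*\sigma\in H^{\beta,q}$ by (Hσ) and Mikhlin's theorem. In particular, $\sigma$ is Hölder continuous. Since $C_b^\infty+H^{\beta,q}$ is an algebra, it also contains the entries of $a$. By density of $C_c^\infty$, for every $\eta>0$ we can write
$$
a=a'+a'',\qquad a'\in C_b^\infty,\qquad\|a''\|_{\beta,q}\le\eta. \tag{8}
$$

Apply (6) with $(s,r)=(\alpha,p)$ and with $(\theta,k)$ equal to $(\beta,q)$ or $(1-\alpha,p)$. The second choice is allowed because $\alpha\le\frac12$. It follows that
$$
L_0:H^{2-\alpha,p}\to H^{-\alpha,p}\qquad\text{and}\qquad L:H^{2-\alpha,p}_{\rm loc}\to H^{-\alpha,p}_{\rm loc}
$$
are well defined and continuous.

The next proposition is the main step.

**Proposition 2.**

(a) *Let $0<s<1$, $s\le\beta$ and $d/(1-s)<r<\infty$. Then $L^a$ is a generator on $H^{-s,r}$ with domain $H^{2-s,r}$.*

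(b) *For every vector field $F\in L^\infty+H^{-\alpha,p}$, the operator $L^a+F\cdot\nabla$ is a generator on $H^{-\alpha,p}$ with domain $H^{2-\alpha,p}$.*

*Proof.* (a) The operator $J=J_s$ maps $L^r$ onto $H^{-s,r}$ and $W^{2,r}$ onto $H^{2-s,r}$. By (F2), $G=JL^aJ^{-1}$ is therefore a generator on $H^{-s,r}$ with domain $H^{2-s,r}$. Its graph norm is equivalent to $\|\cdot\|_{2-s,r}$. Since $J$ commutes with derivatives,
$$
(L^a-G)h=K_{a^{ij}}\partial_{ij}h,\qquad\text{where } K_g:=g-JgJ^{-1}=(gJ-Jg)J^{-1}.
$$

For $g\in H^{\beta,q}$, estimate the two terms of $K_g$ separately. Use (6) for $g$, and use $\|g\|_\infty\lesssim\|g\|_{\beta,q}$ for $JgJ^{-1}$. This gives
$$
\|K_gf\|_{-s,r}\le C\|g\|_{\beta,q}\|f\|_{-s,r}.
$$

For $g\in C_b^\infty$, formula (3) gives
$$
(gJ-Jg)v=c_{d,s}\int(D_yg)\,v(\cdot+y)\,\frac{dy}{|y|^{d+s}} .
$$
This operator is bounded on $H^{-s,r}$, because $\|D_yg\|_{C_b^1}\le C_g(1\wedge|y|)$ and $0<s<1$. Hence
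$$
\|K_gf\|_{-s,r}\le C_g\|f\|_{-2s,r}.
$$

Combining the two cases through (8), and then interpolating, we get
$$
\|(L^a-G)h\|_{-s,r}\le C\eta\|h\|_{2-s,r}+C_\eta\|h\|_{2-2s,r}\le2C\eta\|h\|_{2-s,r}+C'_\eta\|h\|_{-s,r},
$$
with $C$ independent of $\eta$. Now apply (F3).

(b) Write $F=F'+F''$, with $F'$ bounded and $\|F''\|_{-\alpha,p}\le\eta$. By (6) with $(\theta,k)=(1-\alpha,p)$,
$$
\|F\cdot\nabla h\|_{-\alpha,p}\le C\eta\|h\|_{2-\alpha,p}+C\|F'\|_\infty\|h\|_{1,p}.
$$
Since $1<2-\alpha$, the claim follows from interpolation, (a) and (F3). ∎

In particular, $R_\lambda=(\lambda-L_0)^{-1}$ is an isomorphism $H^{-\alpha,p}\to H^{2-\alpha,p}$ for large $\lambda$. By the open mapping theorem, the graph norm of $L_0$ is equivalent to $\|\cdot\|_{2-\alpha,p}$. So
$$
\lambda\|R_\lambda f\|_{-\alpha,p}+\|R_\lambda f\|_{2-\alpha,p}\le C\|f\|_{-\alpha,p},
$$
with $C$ independent of $\lambda$. By (4),
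$$
\lambda^{1/2}\|R_\lambda f\|_\infty+\|\nabla R_\lambda f\|_\infty\le C\lambda^{-\delta/2}\|f\|_{-\alpha,p}. \tag{9}
$$

## 5. The change of variables

By (9), we can fix $\lambda_0$ so large that the vector field $u=R_{\lambda_0}b_2$ satisfies
$$
\|u\|_\infty+\|\nabla u\|_\infty\le\min\Big\{\frac12,\frac{\kappa_0}{2\kappa_2}\Big\}, \tag{10}
$$
where matrices carry the operator norm. Then $\Phi(x)=x+u(x)$ is a bi-Lipschitz $C^1$ diffeomorphism. Its Jacobian $\nabla\Phi$ is Hölder continuous, because $\nabla u\in H^{1-\alpha,p}$. Define
$$
\tilde\sigma=(\nabla\Phi\,\sigma)\circ\Phi^{-1},\qquad \tilde b_0=\lambda_0u\circ\Phi^{-1},\qquad \tilde b=\tilde b_0+(\nabla\Phi\,b_1)\circ\Phi^{-1}.
$$
With $\tilde a=\tilde\sigma\tilde\sigma^*/2$, put
$$
\tilde L_0=\tilde a^{kl}\partial_{kl}+\tilde b_0\cdot\nabla,\qquad \tilde L=\tilde a^{kl}\partial_{kl}+\tilde b\cdot\nabla .
$$
The matrix $\tilde\sigma$ is bounded, uniformly nondegenerate and Hölder continuous. We need nothing more about it. The field $\tilde b_0$ is bounded and Lipschitz, so (F2) applies to $\tilde L_0$.

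Let $V(y)=\sqrt{1+|y|^2}$, so that $|\nabla V|\le1$ and $\nabla V$ is $1$-Lipschitz. For $y=\Phi(z)$, (Hb) and (10) give
$$
\begin{aligned}
\nabla V(y)\cdot\tilde b(y)
&\le\lambda_0\|u\|_\infty+\nabla V(z)\cdot b_1(z)+\big(\|u\|_\infty+\|\nabla u\|_\infty\big)|b_1(z)|\\
&\le C-\tfrac{\kappa_0}2|z|^\vartheta .
\end{aligned}\tag{11}
$$
Thus (F4) applies to $\tilde\sigma$ and $\tilde b$.

**Lemma 3.** *If $v\in W^{2,p}$, then $h=v\circ\Phi$ belongs to $H^{2-\alpha,p}$, and*
$$
L_0h=(\tilde L_0v)\circ\Phi,\qquad Lh=(\tilde Lv)\circ\Phi .
$$

*Proof.* Put $g_k=(\partial_kv)\circ\Phi\in W^{1,p}\subset H^{1-\alpha,p}$. By Lemma 1,
$$
\partial_jh=g_j+g_k\,\partial_ju^k\in H^{1-\alpha,p}.
$$
Since also $h\in L^p$, we get $h\in H^{2-\alpha,p}$.

The Leibniz rule for two factors in $H^{1-\alpha,p}$ holds in $H^{-\alpha,p}$, by density and Lemma 1. Therefore
$$
\partial_{ij}h=\big((\partial_{kl}v)\circ\Phi\big)\,\partial_i\Phi^l\,\partial_j\Phi^k+g_k\,\partial_{ij}u^k .
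$$
Multiplying by $a^{ij}$ and adding $b_2\cdot\nabla h$ gives
$$
L_0h=(\tilde a^{kl}\partial_{kl}v)\circ\Phi+g_k\,(L_0u^k+b_2^k).
$$
Since $L_0u+b_2=\lambda_0u$, this is the first identity. Adding $b_1\cdot\nabla h$ gives the second. ∎

## 6. Well-posedness and part (i)

We write "ucp" for convergence in probability, uniformly on bounded time intervals.

**Lemma 4.** *Let $\mathbb P$ satisfy (K).*

(a) *The map $f\mapsto\int_0^\cdot f(X_s)\,ds$ on $C^\infty$ has a unique ucp-continuous linear extension $f\mapsto A^f$ to $H^{-\alpha,p}_{\rm loc}$. For locally bounded Borel $f$, we have $A^f=\int_0^\cdot f(X_s)\,ds$.*

(b) *If $M^h$ is a local martingale starting at $0$ for all $h$ in a dense subset of $H^{2-\alpha,p}_{\rm loc}$, then the same holds for all $h\in H^{2-\alpha,p}_{\rm loc}$.*

*Proof.* (a) By (K) and Kolmogorov's criterion,
$$
\mathbb E\sup_{t\le T}\Big|\int_0^{t\wedge\tau_R}f(X_s)\,ds\Big|^2\le C_{T,R}\|\chi_Rf\|_{-\alpha,p}^2 .
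$$
Since $\tau_R\to\infty$, the map is continuous and extends by density. The identity $A^f=\int_0^\cdot f(X_s)\,ds$ is preserved under locally bounded pointwise convergence, because such convergence implies convergence in $L^p_{\rm loc}\subset H^{-\alpha,p}_{\rm loc}$. The monotone class theorem and truncation give the second assertion.

(b) The map $h\mapsto M^h$ is ucp-continuous, by (a) and the continuity of $L$. Continuous local martingales starting at $0$ are closed under ucp limits. ∎

### Uniqueness

Let $\mathbb P$ be a martingale solution starting at $x$. Then $X_0=x$ almost surely. By Lemmas 3 and 4, for every $v\in C_c^\infty$,
$$
M_t^{v\circ\Phi}=v(\Phi(X_t))-v(\Phi(x))-\int_0^t(\tilde Lv)(\Phi(X_s))\,ds
$$
is a local martingale. It is bounded on bounded time intervals, so it is a martingale. By (F4), this determines the law of $\Phi(X)$, and hence $\mathbb P$.

### Construction and moments

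Let $\mathbb P_x$ be the law under which $Y=\Phi(X)$ solves (5) from $\Phi(x)$. These laws form a Markov family. Since $\tilde\sigma$ is invertible, the Brownian motion $B$ can be defined on the canonical space.

Itô's formula and (11) give
$$
V(Y_t)+\frac{\kappa_0}2\int_0^t|X_s|^\vartheta ds\le V(Y_0)+Ct+N_t,
$$
where $N$ is a martingale with $N_0=0$ and $\langle N\rangle_t\le Ct$. Consequently,
$$
\mathbb E_x\sup_{t\le T}|X_t|^n<\infty\ \ \text{for all }n,\qquad \mathbb E_x\int_0^T|X_s|^\vartheta ds\le C(1+|x|+T), \tag{12}
$$
with $C$ independent of $x$ and $T$.

We have $|\tilde b(Y_t)|\le C(1+|X_t|^\vartheta)$ and $|X_{t_1}-X_{t_0}|\le2|Y_{t_1}-Y_{t_0}|$. So (5), (12) and the Burkholder–Davis–Gundy (BDG) inequality give the first estimate in (i).

### The Krylov estimate

Fix $\lambda_1$ so that, for $\lambda\ge\lambda_1$, estimate (9) holds and $\lambda-\tilde L_0:W^{2,p}\to L^p$ is invertible. For $f\in C_c^\infty$ and $\lambda\ge\lambda_1$, let
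$$
v=(\lambda-\tilde L_0)^{-1}(f\circ\Phi^{-1})\in W^{2,p},\qquad h=v\circ\Phi .
$$
Lemma 3 shows that $h=R_\lambda f$. We can thus apply Itô's formula to $v(Y)=h(X)$ while estimating $h$ by (9). The formula reads
$$
h(X_t)-h(x)=\int_0^t(\lambda h-f+b_1\cdot\nabla h)(X_s)\,ds+\int_0^t(\sigma^*\nabla h)(X_s)\cdot dB_s. \tag{13}
$$

Let $0\le t_0<t_1\le T$ and $\ell=t_1-t_0$, and choose $\lambda=\lambda_1T/\ell$. Solve (13) for the integral of $f$. By (12), BDG and then (9),
$$
\begin{aligned}
\Big\|\sup_{t\in[t_0,t_1]}\Big|\int_{t_0}^tf(X_s)\,ds\Big|\,\Big\|_{L^{2m}(\mathbb P_x)}
&\le(2+\lambda\ell)\|h\|_\infty+C(\ell+\ell^{1/2})\|\nabla h\|_\infty\\
&\le C_{x,T,m}\,\ell^{(1+\delta)/2}\|f\|_{-\alpha,p}.
\end{aligned}\tag{14}
$$
Applying this to $\chi_Rf$ with $m=1$ proves (K); the supremum accounts for the stopping time. By density and Fatou's lemma, (14) extends to $A^f$ for all $f\in H^{-\alpha,p}$. Since $1+\delta=2-\alpha-d/p$, this proves the second estimate in (i).

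### Existence

Fix $\lambda=\lambda_1$. The integrand of the time integral in (13) is $(Lh)(X_s)$. So $M^h$ is a local martingale for every $h\in R_\lambda C_c^\infty$. This set is dense in $H^{2-\alpha,p}$, hence in $H^{2-\alpha,p}_{\rm loc}$. By Lemma 4(b), $\mathbb P_x$ is a martingale solution. ∎

## 7. Part (ii)

Let $\vartheta=0$, so that $b_1$ and $\tilde b$ are bounded.

### The Cauchy problem

By Proposition 2(b), $L$ generates a semigroup $S_t$ on $H^{-\alpha,p}$, with domain $H^{2-\alpha,p}$. For $\varphi$ in this domain, $S_t\varphi$ solves the Cauchy problem. It is continuous and exponentially bounded in $t$, with values in $H^{2-\alpha,p}\subset C_b$.

If $z$ is the difference of two solutions, then $Z(t)=\int_0^tz(s)\,ds$ is a classical solution of $Z'=LZ$ with $Z(0)=0$. Hence $\frac d{ds}S_{t-s}Z(s)=0$, so $Z=0$ and $z=0$.

It remains to identify $S_t\varphi$ with $P_t\varphi$. For large $\lambda$, put $h=(\lambda-L)^{-1}\varphi$. Both $h$ and $Lh=\lambda h-\varphi$ are bounded and continuous, so $M^h$ is a martingale by Lemma 4. Integrating $e^{-\lambda t}h(X_t)$ by parts and taking expectations gives
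$$
\int_0^\infty e^{-\lambda t}P_t\varphi(x)\,dt=h(x)=\int_0^\infty e^{-\lambda t}S_t\varphi(x)\,dt .
$$
Both integrands are continuous in $t$. Uniqueness of Laplace transforms gives $P_t\varphi=S_t\varphi$.

### The heat kernel

Let $\tilde p_t$ be the transition density of $Y$ given by (F5). Then
$$
p_t(x,y)=\tilde p_t(\Phi(x),\Phi(y))\,|\det\nabla\Phi(y)| .
$$
Since $\Phi$ is $C^1$ and bi-Lipschitz, (1) and (2) follow for $t\le1$.

For $t>1$, apply the Chapman–Kolmogorov equation with $\lceil t\rceil$ equal steps, differentiating the first factor for (2). Each of the comparison Gaussians is a constant multiple of a convolution semigroup, so each step costs a fixed factor. This gives $C_T\le Ce^{CT}$. ∎

## 8. Part (iii)

Let $\vartheta>0$.

### Uniqueness

Let $Y^0$ solve (5) with zero drift and the same starting point as $Y$. By Girsanov's theorem, the laws of $Y$ and $Y^0$ are equivalent when both are stopped at time $1$ or on leaving a ball. Neither process explodes, so the laws of $Y_1$ and $Y_1^0$ have the same null sets. By (F5), $Y_1^0$ has a positive density. Hence every $P_1(x,\cdot)$ is equivalent to Lebesgue measure.

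Suppose that $\mu\ne\mu'$ are invariant probability measures, and put $m_\pm=(\mu-\mu')^\pm\neq0$. Minimality of the Jordan decomposition gives $m_\pm\le m_\pm P_1$. The total masses agree, so $m_\pm=m_\pm P_1$. Both $m_+$ and $m_-$ are then equivalent to Lebesgue measure, which contradicts their mutual singularity.

### Existence

For $T\ge1$, let $\mu_T=T^{-1}\int_0^TP_t(0,\cdot)\,dt$. Take expectations in (13) with $\lambda=\lambda_1$. Together with (9) and (12), this gives
$$
\Big|\int f\,d\mu_T\Big|\le C\|f\|_{-\alpha,p}\quad(f\in C_c^\infty),\qquad \int|x|^\vartheta\,d\mu_T\le C,
$$
uniformly in $T$. So the $\mu_T$ are tight, and they have densities $\varrho_T$ that are bounded in the reflexive space $H^{\alpha,p'}\subset L^{p'}$.

Along a sequence $T\to\infty$, the $\varrho_T$ converge weakly in $H^{\alpha,p'}$ to some $\varrho$. Then $\int f\varrho_T\to\int f\varrho$ for all bounded Borel $f$ with compact support and, by tightness, for all bounded Borel $f$. Thus $\varrho$ is a probability density, with
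$$
\varrho\in H^{\alpha,p'},\qquad\int|b_1|\,\varrho<\infty. \tag{15}
$$
It is invariant, because $|\int(P_tf-f)\,\varrho_T|\le2t\|f\|_\infty/T$.

By (14) and density, $\langle f,\varrho_T\rangle=T^{-1}\mathbb E_0A_T^f$ for every $f\in H^{-\alpha,p}$. For $g\in C_c^\infty$ we have $Lg\in H^{-\alpha,p}$, and $M^g$ is a true martingale by (14). Hence
$$
\langle Lg,\varrho\rangle=\lim_T\,\langle Lg,\varrho_T\rangle=\lim_T\frac{P_Tg(0)-g(0)}T=0. \tag{16}
$$

### Regularity

Let $\gamma$ and $r$ be as in (iii), and put $\nu=r'$. The condition on $r$ says exactly that $d/(1-\gamma)<\nu<\infty$. In particular, $H^{2-\gamma,\nu}\subset C_b^1$.

Fix a large $\lambda$. For $g\in C_c^\infty$, equation (16) reads
$$
\int\varrho\,(\lambda-L^a)g=\int\varrho\,(\lambda g+b_1\cdot\nabla g)+\langle b_2\cdot\nabla g,\varrho\rangle .
$$
Since $\gamma\le1-\alpha$, estimate (6) with $(\theta,k)=(1-\gamma,\nu)$ gives
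$$
\|b_2\cdot\nabla g\|_{-\alpha,p}\le C\|g\|_{2-\gamma,\nu}.
$$
By (15), the right side of the equation is therefore at most $C\|g\|_{2-\gamma,\nu}$ in absolute value. Since $\gamma\le\beta$, Proposition 2(a) applies on $H^{-\gamma,\nu}$, and we obtain
$$
\Big|\int\varrho\,(\lambda-L^a)g\Big|\le C\|g\|_{2-\gamma,\nu}\le C'\|(\lambda-L^a)g\|_{-\gamma,\nu}. \tag{17}
$$
As $\varrho\in L^{p'}$, this extends by density to all $g\in W^{2,p}\cap W^{2,\nu}$.

Let $f\in C_c^\infty$. By (F2), the equation $(\lambda-L^a)g=f$ has a solution in $W^{2,p}$ and a solution in $W^{2,\nu}$. They coincide. Indeed, $p,\nu>d$, so Itô's formula shows that each equals
$$
x\mapsto\mathbb E\int_0^\infty e^{-\lambda t}f(Z_t^x)\,dt,\qquad\text{where } dZ^x=\sigma(Z^x)\,dB,\ \ Z_0^x=x .
$$
Now (17) gives $|\int\varrho f|\le C'\|f\|_{-\gamma,\nu}$ for all $f\in C_c^\infty$. Therefore $\varrho\in(H^{-\gamma,\nu})^*=H^{\gamma,r}$. This completes the proof of the theorem. ∎
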